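\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\fk}{\mathfrak{k}}

\begin{document}
\title{On Lusternik-Schnirelmann category of powers of $\SO(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
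Let $c(n)\sim\frac12 n\log_2 n$ be the mod $2$ cup-length of $\SO(n)$. Iwase, Kikuchi and Miyauchi proved $\cat(\SO(10))=c(10)$ and suggested the same formula for all $n$, while the general upper bounds are quadratic in $n$. We prove that
\[
c(n)\le \lim_{k\to\infty}\frac{\cat(\SO(n)^k)}{k}\le 2c(n)+n
\]
for every $n$. Thus, on average over the factors of a large power, their formula is correct up to a factor $2+o(1)$. We also prove that the complex cobordism category of $\SO(n)$ itself is $O(n\log^2 n)$. We apply these results to higher topological complexity and to all simply connected compact Lie groups.
\end{abstract}
\maketitle

\section{Introduction}

All spaces have the homotopy type of CW complexes. The Lusternik-Schnirelmann category $\cat(X)$ is the smallest $r$ for which $X$ is a union of $r{+}1$ open sets, each null-homotopic in $X$. Let $G_r(X)\to X$ be the fibrewise join of $r{+}1$ copies of the path fibration of a connected space $X$.

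\begin{thm}[Ganea, Schwarz; see \cite{CLOT}]\label{ganea}
A map $Y\to X$ lifts to $G_r(X)$ if and only if $Y$ is covered by $r{+}1$ open sets on each of which the map is null-homotopic.
\end{thm}

The cup-length is a lower bound for the category. The ring $H^*(\SO(n);\F_2)$ is the tensor product, over odd $i<n$, of the rings $\F_2[x_i]/(x_i^{p_i})$, where $p_i$ is the least power of $2$ with $ip_i\ge n$. Throughout the paper $n\ge3$, and we put
\[
m=\lfloor (n-1)/2\rfloor,\qquad \rho=\lfloor n/2\rfloor,\qquad K_i=\min\{2^a \mid 2^a i>m\}.
\]
Then the mod $2$ cup-length of $\SO(n)$ is
\begin{equation}\label{cup}
c(n)=\rho+2\sum_{i\le m,\ i\text{ odd}}(K_i-1)\ \sim\ \tfrac12\,n\log_2n .
\end{equation}

To compute the category of Lie groups is the first problem on Ganea's list \cite{Ganea}. Singhof \cite{Singhof} settled the case of $\mathrm{SU}(n)$. The equality $\cat(\SO(n))=c(n)$ was proved by Iwase, Mimura and Nishimoto \cite{IMN} for $n\le9$, and by Iwase, Kikuchi and Miyauchi \cite{IKM} for $n=10$. The latter authors suggested that it holds for all $n$. These proofs use cone-decompositions special to low ranks. For general $n$, the upper bounds known to us have the order $n^2$ of the dimension.

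Since $\cat(X\times Y)\le\cat(X)+\cat(Y)$, the limit
\[
\gamma(X)=\lim_{k\to\infty}\cat(X^k)/k
\]
exists for a connected finite complex $X$. It lies between the cup-length over any field and $\cat(X)$. Our main theorem determines its order for the rotation groups.

\begin{thm}\label{main1}
$c(n)\le\gamma(\SO(n))\le 2c(n)+n$ for every $n\ge3$.
\end{thm}

Our second theorem concerns the group itself. Let $\cat_{MU}(X)$ be the least $r$ such that $G_r(X)\to X$ has a section after fibrewise smash product with $MU$ (Definition \ref{defMU}). It bounds from above the cup-length and the category weight in every complex oriented cohomology theory.

\begin{thm}\label{main2}
$c(n)\le\cat_{MU}(\SO(n))\le 11\,n(\log_2n)^2$ for every $n\ge3$.
\end{thm}

\begin{cor}\label{maincor}
There is a constant $C$ such that $r\le\gamma(G)\le Cr\log(r{+}1)$ for every simply connected compact Lie group $G$ of rank $r$.
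\end{cor}

These results fall short of determining $\cat(\SO(n))$. The product inequality can be strict, so they give no upper bound for it, and we leave its order of growth open. Nor do we know whether the factor $2$ in Theorem \ref{main1} is needed.

The proofs use several earlier ideas. Stable versions of the Ganea fibrations are studied in \cite{SST}, and their Euler classes in \cite{KW}. Ostrand's covers were applied to category by Dranishnikov \cite{Dr}. The classes of Section \ref{classes} are cobordism analogues of Schur $P$-functions, as in Nakagawa and Naruse \cite{NN}. For the related Morava $K$-theory of $\SO(n)$, see Rao \cite{Rao} and \cite{GLPS}. Evaluation at torsion points of a formal group comes from Hopkins, Kuhn and Ravenel \cite{HKR}, and the modules $L_i$ of Section \ref{loop} are those of Carlson \cite{Carlson}.

In Section \ref{euler}, we bound $\gamma$ by $\cat_{MU}$. In Section \ref{classes}, we construct cobordism classes $e_i$ of $\SO(n)$, and in Section \ref{nil} we estimate their orders of nilpotency, which is the heart of the paper. In Section \ref{loop}, we show that these orders control the category. We prove the two theorems in Section \ref{proofs}, and give the applications in Section \ref{appl}.

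\section{Euler classes and polyhedral products}\label{euler}

Let $X$ be a connected finite complex of dimension $d$. A spectrum over $X$ means a local system of spectra, that is, a module over $\Sigma^\infty_+\Omega X$. Smash products are taken fibrewise. The spectrum of sections $\Gamma(-)$ commutes with smashing with a constant spectrum, and lowers connectivity by at most $d$.

A map $Y\to X$ with homotopy fibres $F$ gives a cofibre sequence
\[
\Sigma^\infty_+F\longrightarrow \Sph\xrightarrow{\ \varepsilon(Y)\ }Z(Y)
\]
over $X$. We call $\varepsilon(Y)$ the Euler class. A map $Y\to Y'$ over $X$ carries $\varepsilon(Y)$ to $\varepsilon(Y')$, and the Euler class of a join is the smash product of the Euler classes. We write $b:\Sph\to Z$ for the Euler class of the path fibration, so that $\varepsilon(G_r(X))=b^{r+1}$.

\begin{defi}\label{defMU}
$\cat_{MU}(X)$ is the least $r$ such that $b^{r+1}$ vanishes in $\pi_0\Gamma(MU\wedge Z^{\wedge(r+1)})$. Equivalently, $MU\wedge F_+\to MU$ has an $MU$-linear section over $X$, where $F$ is the fibre of $G_r(X)$.
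\end{defi}

This condition can be checked one prime at a time. It implies that $E^*(X)\to E^*(G_r(X))$ is injective for every complex oriented $E$.

Now fix $r$, and let $F$ be the fibre of $G_r(X)$. Let $\widehat X$ be the mapping cylinder of a CW model of $G_r(X)\to X$. For $j\ge0$, let $Y_j\subset\widehat X^k$ consist of the points with at most $j$ coordinates outside $G_r(X)$. The homotopy fibre $F_j^k$ of $Y_j\to X^k$ is the corresponding subspace of a product of $k$ cones on $F$. It is $(j{-}1)$-connected, since the remaining cells of that product have dimension greater than $j$. The inclusions give maps $\tau_j:Z(Y_j)\to Z(Y_{j+1})$ over $X^k$.

\begin{lem}\label{cover}
The map $Y_j\to X^k$ lifts to $G_{kr+j(d+1)}(X^k)$.
\end{lem}

\begin{proof}
By Ostrand's lemma \cite{Ostrand,Dr}, an open cover of a normal space by $r{+}1$ sets can be extended to an arbitrarily long list of open sets such that each point misses at most $r$ of them. Each new set is a disjoint union of open subsets of the old ones.

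Let $\phi:\widehat X\to[0,1]$ be the cylinder coordinate, equal to $1$ on $G_r(X)$ and to $0$ on $X$. We obtain open sets $A_l\subset\{\phi>0\}$ and $B_l\subset\widehat X$, all null-homotopic in $X$, such that each point of $\{\phi>0\}$ misses at most $r$ of the $A_l$, and each point misses at most $d$ of the $B_l$. Choose distinct numbers $c_l\in(0,1)$. The disjoint union
\[
U_l=(A_l\cap\{\phi>c_l\})\cup(B_l\cap\{\phi<c_l\})
\]
is null-homotopic in $X$. A point of $G_r(X)$ misses at most $r$ of the $U_l$, and any other point misses at most $r{+}d{+}1$. So a point of $Y_j$ misses at most $kr+j(d{+}1)$ of the sets $U_l^k$. Now apply Theorem \ref{ganea}.
\end{proof}

\begin{lem}\label{transition}
Let $C$ be a module over an $E_\infty$ ring $M$. If $C\wedge F_+\to C$ has an $M$-linear section over $X$, then each $C\wedge\tau_j$ is null as a map of $M$-modules over $X^k$.
\end{lem}

\begin{proof}
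We use induction on $k$, the case $k=0$ being trivial. The space $F_j^k$ is the homotopy pushout of
\[
F_j^{k-1}\times F\longleftarrow F_{j-1}^{k-1}\times F\longrightarrow F_{j-1}^{k-1},
\]
where $F^{k-1}_{-1}=\emptyset$. Split $C\wedge F_+\simeq C\vee N$ in the last variable. Then $C\wedge Z(Y_j)$ is the wedge of the same object for $k{-}1$ and of $\Sigma N\wedge(F_j^{k-1}/F_{j-1}^{k-1})$, compatibly with $\tau_j$. On the first summand $\tau_j$ is null by induction. On the second it factors through $F_j^{k-1}/F_j^{k-1}$.
\end{proof}

We need the following two known results. A map $f$ is called $MU$-null if $MU\wedge f$ is null.

\begin{thm}[Hopkins and Smith; see \cite{Mathew}]\label{HS}
There is a function $g(D)=o(D)$ such that a composite of $g(D)$ $MU$-null maps of spectra is zero on $\pi_0$ whenever its target is $(-D)$-connective.
\end{thm}

This is a form of the nilpotence theorem \cite{DHS}.

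\begin{thm}[Goodwillie \cite{Goodwillie}; see also {\cite[\S6.1]{HA}}]\label{calc}
The identity functor of unbased spaces has a Taylor tower $P_t$, with $P_0=*$, such that the following hold.
\begin{enumerate}
\item $P_tF$ is naturally the homotopy fibre of a map $P_{t-1}F\to\Omega^\infty R_tF$, where
\[
R_tF=(C_t\wedge Z(F)^{\wedge t})_{h\Sigma_t}.
\]
Here $Z(F)$ is the cofibre of $\Sigma^\infty_+F\to\Sph$, and $C_t$ is a bounded below spectrum with $\Sigma_t$-action.
\item If $F$ is $c$-connected with $c\ge1$, then $F\to P_tF$ is $tc$-connected.
\end{enumerate}
\end{thm}

\begin{prop}\label{powers}
$\gamma(X)\le\cat_{MU}(X)$.
\end{prop}

\begin{proof}
Let $r=\cat_{MU}(X)$. Fix $\delta>0$ and put $T=\lceil d/\delta\rceil$. For large $k$, put
\[
j_t=\lceil\delta k\rceil+1+t\,g(dk)\qquad(0\le t\le T).
\]
We apply $P_t$ and $R_t$ fibrewise, and show by induction that $P_tY_{j_t}$ has a section over $X^k$. This is clear for $t=0$.

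The obstruction to lifting a section of $P_{t-1}Y_j$ to $P_tY_j$ lies in $\pi_0\Gamma(R_tY_j)$, and it is natural in $j$. Since $MU$ is an $E_\infty$ ring, $MU\wedge R_tY_j$ is a functor of the $MU$-module $MU\wedge Z(Y_j)$, and this functor preserves the zero object. So Lemma \ref{transition} shows that $\Gamma(R_tY_j)\to\Gamma(R_tY_{j+1})$ is $MU$-null. For large $k$ and $j\ge j_0$, these spectra are $(-dk)$-connective. By Theorem \ref{HS}, the obstruction dies on passing from $j_{t-1}$ to $j_t$. This completes the induction.

The fibres of $Y_{j_T}\to P_TY_{j_T}$ are $(dk{-}1)$-connected by Theorem \ref{calc}(2), so $Y_{j_T}\to X^k$ has a homotopy section. By Lemma \ref{cover},
\[
\cat(X^k)\le kr+(d{+}1)j_T=k\bigl(r+(d{+}1)\delta\bigr)+o(k).
\]
Finally, let $\delta$ tend to $0$.
\end{proof}

\section{Cobordism classes associated with $\SO/\U$}\label{classes}

Let $\OG_l=\SO(2l{+}1)/\U(l)=\SO(2l{+}2)/\U(l{+}1)$. This manifold has dimension $l(l{+}1)$ and only even cells. The union $\SO/\U$ is the fibre of $B\U\to B\SO$. It carries a virtual bundle $V$ of rank $0$, represented on $\OG_l$ by the tautological bundle of rank $l$. We recall the following facts (see \cite{MT}).

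We have $c_l(V)=2\epsilon_l$ for integral classes $\epsilon_l$. The square-free monomials in $\epsilon_1,\dots,\epsilon_l$ form a basis of $H^*(\OG_l;\Z)$, and $H^*(\SO/\U;\F_2)=\F_2[\epsilon_1,\epsilon_3,\dots]$. The projection $\pi:\SO(n)\to\OG_m$ satisfies $\pi^*V=0$, and $\pi^*\epsilon_i=x_i^2$ modulo $2$ for odd $i$.

Let $BP$ be the Brown-Peterson spectrum at $2$. We write $+_F$ for its formal group law, and $[2](t)=t\langle2\rangle(t)$ for its $2$-series. Let $\lambda_a$ be the Hopf bundles over $(\CP^\infty)^N$, with Euler classes $z_a$. The realification of $\sum(\lambda_a-\bar\lambda_a)$ is zero, so there is a map $j_N:(\CP^\infty)^N\to\SO/\U$ with $j_N^*V=\sum(\lambda_a-\bar\lambda_a)$.

\begin{lem}\label{P}
There is a continuous $BP^*$-linear map $P:tBP^*[[t]]\to BP^*(\SO/\U)$ with the following properties.
\begin{enumerate}
\item $\displaystyle j_N^*P(f)=\sum_{a=1}^Nf(z_a)\prod_{a'\ne a}\frac{z_a+_Fz_{a'}}{z_a-_Fz_{a'}}$.
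\item The class $e_l=P(t^l)$ has degree $2l$ and reduces to $\epsilon_l$.
\item $P(f)$ vanishes on $\OG_m$ if $t^{m+1}$ divides $f$.
\item $\pi^*P(f)=0$ if $[2](t)$ divides $f$.
\end{enumerate}
\end{lem}

\begin{proof}
For a bundle of rank $l$ over a finite complex, with Chern roots $y_a$, the Laurent series $t^{-l}\prod(t+_Fy_a)$ is invertible. This construction is multiplicative, so it defines a series $c_V(t)$ on each finite subcomplex of $\SO/\U$. Let $\omega$ be the normalized invariant differential. After inverting $2$, we define
\[
P(f)=\operatorname{Res}_{t=0}\ \frac{f(t)}{[2](t)}\,c_V(t)\,\omega .
\]
We have $j_N^*c_V(t)=\prod(t+_Fz_a)/(t-_Fz_a)$. The residue of $\omega/(t-_Fz_a)$ at $z_a$ is $1$, and this gives (1).

The right side of (1) is an integral power series, since its product with the Vandermonde determinant is integral and alternating. Moreover $j_N^*c(V)=\prod(1+z_a)/(1-z_a)$, so $j_N^*\epsilon_l\equiv\sum z_a^l$ modulo $2$. The odd power sums are algebraically independent modulo $2$. Hence, on any given skeleton and for large $N$, the map $j_N$ is surjective in mod $2$ homology, and so in $BP$-homology. Thus $P(f)$ is integral.

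For the additive group law, $P(t^l)=c_l(V)/2$, which is (2). On $\OG_m$ the series $c_V(t)$ has a pole of order at most $m$, and $BP^*(\OG_m)$ is torsion-free, which gives (3). If $[2](t)$ divides $f$, the definition needs no denominators, and $\pi^*c_V(t)=1$ gives (4).
\end{proof}

From now on we put
\[
h=\lfloor2\log_2(m{+}1)\rfloor,\qquad k_*=\Z_{(2)}[v_1,\dots,v_{h-1}],
\]
so that $|v_h|=2^{h+1}-2>\dim\OG_m$. The square-free monomials in $e_1,\dots,e_m$ form a basis of $BP^*(\OG_m)$. Their $k_*$-span contains every class of non-negative degree, so it is a subring.

\begin{defi}
Let $H$ be the quotient of this subring by the classes $P(t^l[2](t))$, $l\ge0$.
\end{defi}

By Lemma \ref{P}(4), $\pi^*$ induces a ring homomorphism $H\to BP^*(\SO(n))$.

\section{Nilpotency of the classes $e_i$}\label{nil}

Let $E_0=\Z_2[[v_1,\dots,v_{h-1}]]$, and map $BP_*$ to $E_0$ by $v_h\mapsto1$ and $v_j\mapsto0$ for $j>h$. This gives the universal deformation of a formal group of height $h$. Let $D$ be the ring classifying its level $2$ structures.

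By Drinfeld \cite{Drinfeld}, $D$ is a regular local ring of dimension $h$. It is obtained from $E_0$ by successively adjoining roots of monic polynomials, and it is finite and free over $E_0$. Its maximal ideal $\mathfrak m$ contains exactly $q=2^h-1$ non-zero roots of $[2](t)$. Let $W$ be the set of these roots.

\begin{prop}\label{nilp}
Let $K$ be a power of $2$.
\begin{enumerate}
\item If $iK\ge h(m{+}1)$, then $e_i^{2K}=0$ in $H$.
\item Let $D'$ be a $D$-algebra in which, of any two elements of $W$, one divides the other. If $iK\ge m{+}1$, then $e_i^{2K}=0$ in $H\otimes_{k_*}D'$.
\end{enumerate}
\end{prop}

The ring $H$ has much torsion, so we compute in a torsion-free ring that maps to $H\otimes_{k_*}D$. Let $A$ be the completed base change of $BP^*(\SO/\U)$ to $D$. It is a product of copies of $D$, indexed by the square-free monomials in the $e_l$. The map $P$ extends to $tD[[t]]$.

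Let $B$ be the quotient of $A$ by the closed ideal generated by the $P(f)$ with $f$ divisible by $[2](t)$. Let $\fk_l\subset B$ be the ideal generated by the $P(f)$ with $f$ divisible by $t^l$. By Lemma \ref{P}(3), restriction to $\OG_m$ gives a homomorphism
\begin{equation}\label{restr}
B/\fk_{m+1}\longrightarrow H\otimes_{k_*}D .
\end{equation}

\begin{lem}\label{functions}
$B$ is a finite $D$-module. It embeds in the ring of $D$-valued functions on the set of subsets $S\subset W$, in such a way that
\[
P(f)(S)=\sum_{w\in S}f(w).
\]
\end{lem}

\begin{proof}
For $S=\{w_1,\dots,w_N\}$, compose $j_N^*$ with the substitution $z_a=w_a$ to obtain a continuous homomorphism $\ev_S:A\to D$. For $a\ne a'$ we have $w_a+_Fw_{a'}=w_a-_Fw_{a'}\ne0$. So Lemma \ref{P}(1) gives the stated formula, and $\ev_S$ factors through $B$.

Modulo $\mathfrak m$, the series $[2](t)$ is a unit times $t^{q+1}$. Hence $e_l\in\mathfrak mB$ for $l>q$. By Nakayama's lemma for compact modules, the $2^q$ square-free monomials in $e_1,\dots,e_q$ generate $B$.

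For $w\in W$, the series $d_w(t)=\langle2\rangle(t-_Fw)$ takes the value $2$ at $w$. It vanishes at $0$ and at the other points of $W$. Put
\[
\theta_w=P(d_w),\qquad\theta_T=\prod_{w\in T}\theta_w\quad(T\subset W).
\]
Then $\theta_T(S)$ is $2^{|T|}$ if $T\subset S$, and is $0$ otherwise. These $2^q$ functions are linearly independent over the domain $D$. Since $B$ has $2^q$ generators, evaluation is injective.
\end{proof}

Evaluating both sides, we obtain
\begin{equation}\label{theta}
w^{m+1}\theta_w=P(t^{m+1}d_w)\in\fk_{m+1}.
\end{equation}

\begin{lem}\label{frob}
If $K$ is a power of $2$, then $e_i^K\in2B+\fk_{iK}$.
\end{lem}

\begin{proof}
The ideal $\fk_l$ is generated by the $e_{l'}$ with $l'\ge l$, and squaring is additive modulo $2$. So it suffices to show that $e_l^2\in2B+\fk_{2l}$.

Write $\langle2\rangle(z)=2+z\psi(z)$ and $x-_Fy=(x-y)u(x,y)$. Put
\[
g(x,y)=-y\,u(x,y)\,\psi(x-_Fy)=\sum_{a\ge1}g_a(x)y^a .
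\]
For distinct $w,w'\in W$ we have $\langle2\rangle(w-_Fw')=0$, and hence $g(w,w')=2w'/(w-w')$. The value of $\sum_{a=1}^{2l-1}e_ae_{2l-a}$ at $S$ is therefore
\[
(2l{-}1)\sum_{w}w^{2l}+\sum_{w\ne w'}\frac{w^{2l}w'-w\,w'^{\,2l}}{w-w'}
=(2l{-}1)\sum_{w}w^{2l}+\sum_{w\ne w'}w^{2l}g(w,w'),
\]
where the sums run over elements and ordered pairs of elements of $S$. By Lemma \ref{functions},
\[
\sum_{a=1}^{2l-1}e_ae_{2l-a}=(2l{-}1)e_{2l}+\sum_{a\ge1}P(t^{2l}g_a)\,e_a-P\bigl(t^{2l}g(t,t)\bigr).
\]
The right side lies in $\fk_{2l}$, and the left side is congruent to $e_l^2$ modulo $2$.
\end{proof}

\begin{lem}\label{multi}
Let $\mathfrak a_T\subset D$ be the ideal generated by $T$. If $K$ is a power of $2$, then
\[
2e_i^K=\sum_{\emptyset\ne T\subset W}c_T\,\theta_T\qquad\text{with }c_T\in\mathfrak a_T^{\,iK}.
\]
\end{lem}

\begin{proof}
By the multinomial theorem, $e_i^K(S)=\sum_{\emptyset\ne T\subset S}\Delta_T$, where
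\[
\Delta_T=\sum_\alpha\frac{K!}{\prod_{w\in T}\alpha_w!}\prod_{w\in T}w^{i\alpha_w}.
\]
Here $\alpha$ runs over the families of positive integers indexed by $T$ with sum $K$. Let $s(\cdot)$ denote the binary digit sum. The $2$-adic valuation of the multinomial coefficient is $\sum s(\alpha_w)-1\ge|T|-1$. So we can take $c_T=2^{1-|T|}\Delta_T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nilp}]
(2) The ideal $\mathfrak a_TD'$ is generated by one element $w\in T$, so $w^{m+1}$ divides $c_T$ in $D'$. By Lemma \ref{multi} and \eqref{theta}, we have $2e_i^K=0$ in $(B/\fk_{m+1})\otimes_DD'$. By Lemma \ref{frob}, $e_i^K$ is divisible by $2$ in the same ring. Hence $e_i^{2K}=0$ there, and we apply \eqref{restr}.

(1) We use the Brian\c{c}on-Skoda theorem of Lipman and Sathaye \cite{LS}: in a regular local ring of dimension $h$, every ideal $\mathfrak b$ contains the integral closure of $\mathfrak b^h$. Take $\mathfrak b=(w^{m+1}\mid w\in T)$. Since $\mathfrak a_T^{m+1}$ is integral over $\mathfrak b$, we obtain $c_T\in\mathfrak a_T^{h(m+1)}\subset\mathfrak b$. As in (2), it follows that $e_i^{2K}=0$ in $H\otimes_{k_*}D$.

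Now $D$ is flat over $k_*$. The annihilator of a non-zero homogeneous element of $H$ lies in $(2,v_1,\dots,v_{h-1})$, which generates a proper ideal of $D$. Thus $e_i^{2K}=0$ in $H$.
\end{proof}

\section{Loop homology and category}\label{loop}

Let $G=\SO(n)$. By Bott \cite{Bott}, the Pontryagin ring of the identity component of $\Omega\SO(2m{+}1)$ is
\[
\Z[\sigma_1,\dots,\sigma_{m-1},2\sigma_m,\dots,2\sigma_{2m-1}]\big/
\bigl(\sigma_j^2-2\sigma_{j-1}\sigma_{j+1}+\dots+(-1)^j2\sigma_{2j}\bigr)_{1\le j<m},
\]
where $|\sigma_j|=2j$. For $\SO(2m{+}2)$, the fibration over $S^{2m+1}$ adds one polynomial generator of degree $2m$. We draw two consequences.

At an odd prime, the homology of the identity component is polynomial on $\rho$ generators. At the prime $2$, there is an isomorphism of algebras
\begin{equation}\label{bott}
\bar R:=H_*(\Omega G;\F_2)\cong\Lambda\otimes\mathrm{Pol},
\end{equation}
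where $\mathrm{Pol}$ is polynomial on $\rho$ generators and $\Lambda$ is the sub-Hopf algebra generated by the elements of degree less than $m$. The algebra $\Lambda$ is exterior on one generator in each even degree less than $m$. The generator of degree $0$ comes from $\pi_0\Omega G=\Z/2$.

The tower $\Sph\to Z\to Z^{\wedge2}\to\cdots$ gives the multiplicative Rothenberg-Steenrod spectral sequence
\[
\Ext_{\bar R}(\F_2,\F_2)\Longrightarrow H^*(G;\F_2).
\]
In total degrees at most $m$, both sides are polynomial on one generator in each odd degree. So for odd $i\le m$, the class $x_i$ is detected by a class $u_i\in\Ext^1_{\bar R}(\F_2,\F_2)$, and
\begin{equation}\label{extlambda}
\Ext_\Lambda(\F_2,\F_2)=\F_2[u_i\mid i\le m,\ i\text{ odd}].
\end{equation}

In the rest of this section, $MU$ is localized at a prime. Put $R=MU\wedge\Omega G_+$, so that $MU$-modules over $G$ are the same as $R$-modules.

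\begin{lem}\label{pd}
Let $L$ be an $R$-module. If $\pi_*L$ is projective over $MU_*$ and has projective dimension at most $\rho$ over $R_*$, then $b^{\rho+1}\wedge L$ is null. In particular, $b^{\rho+1}\wedge MU$ is null at every odd prime.
\end{lem}

\begin{proof}
The fibre of $b\wedge L:L\to Z\wedge L$ is the action map $R\wedge_{MU}L\to L$. So $b\wedge L$ is zero on homotopy, and $\pi_*(Z\wedge L)$ is a shifted syzygy of $\pi_*L$ which is again projective over $MU_*$. After $\rho$ steps we reach a projective $R_*$-module, and the next map is null. At an odd prime, $MU_*$ has projective dimension $\rho$ over $R_*$.
\end{proof}

Now we localize at $2$, and we also write $e_i$ for the image of $e_i$ in $MU^{2i}(G)$.

\begin{prop}\label{carlson}
Let $M$ be an $E_\infty$ algebra over $MU$. Let $C$ be an $M$-module with a unit and a multiplication $C\wedge_MC\to C$ which is unital up to homotopy. Suppose that $e_i^{a_i}$ maps to zero in $C^*(G)$ for every odd $i\le m$. Put
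\[
r=\rho+2\sum_{i\le m,\ i\text{ odd}}a_i ,
\]
and let $F$ be the fibre of $G_r(G)$. Then $C\wedge F_+\to C$ has an $M$-linear section over $G$.
\end{prop}

\begin{proof}
Put $M_j=MU\wedge Z^{\wedge j}$, and regard $e_i$ as a map $M_0\to\Sigma^{2i}M_0$ over $G$. The obstructions to factoring it through $M_1$, and then through $M_2$, lie in $MU^{2i}(*)$ and in the even $MU$-cohomology of a fibre of $Z$. Both groups vanish, because the fibre of $Z$ has free homology concentrated in odd degrees. So $e_i=\zeta_i\circ b^2$ for some $\zeta_i:M_2\to\Sigma^{2i}M_0$.

On mod $2$ homology, $\zeta_i$ represents the class in $\Ext^2_{\bar R}(\F_2,\F_2)$ that detects $x_i^2$. No differential enters filtration $2$, so this class is $u_i^2$.

Let $L_i$ be the fibre of the map
\[
M_{2a_i}\vee\Sigma^{2ia_i}R\longrightarrow\Sigma^{2ia_i}M_0
\]
given by the smash power $\zeta_i^{a_i}$ and by the augmentation. This map is surjective on homotopy, so $\pi_*L_i$ is free of finite type over $MU_*$. Let $L$ be the smash product over $MU$ of the $L_i$.

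We claim that $\pi_*L$ has projective dimension at most $\rho$ over $R_*$. Put $\bar L_i=\pi_*L_i\otimes_{MU_*}\F_2$ and $\bar L=\bigotimes\bar L_i$, with the diagonal action. In the stable module category of $\Lambda$, the module $\bar L_i$ is a shift of the cone of $u_i^{2a_i}$. By \eqref{extlambda}, the tensor product of these cones has finite-dimensional $\Ext_\Lambda(\F_2,-)$, so it is stably zero. Thus $\bar L$ is free over $\Lambda$. By \eqref{bott},
\[
\Tor^{R_*}_j(\F_2,\pi_*L)\cong\Tor_j^{\bar R}(\F_2,\bar L)\cong\Tor_j^{\mathrm{Pol}}(\F_2,\F_2\otimes_\Lambda\bar L)=0\qquad(j>\rho).
\]
The claim follows from the graded Nakayama lemma.

By the hypothesis on $e_i^{a_i}$, the image of $b^{2a_i}$ in $\pi_0\Gamma(C\wedge Z^{\wedge2a_i})$ comes from $\pi_0\Gamma(C\wedge_{MU}L_i)$. Multiplying these lifts, we see that the image of $b^{r-\rho}$ comes from $\pi_0\Gamma(C\wedge_{MU}L)$. By Lemma \ref{pd}, the image of $b^{r+1}$ in $\pi_0\Gamma(C\wedge Z^{\wedge(r+1)})$ is zero. So the unit of $C$ lifts to $C\wedge F_+$, and the multiplication of $C$ turns this lift into a section.
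\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{proofs}

Both lower bounds are given by the cup-length. We prove the upper bounds.

\begin{proof}[Proof of Theorem \ref{main2}]
For odd $i\le m$, let $K$ be the least power of $2$ with $iK\ge h(m{+}1)$, and put $a_i=2K<4h(m{+}1)/i$. By Proposition \ref{nilp}(1), we can apply Proposition \ref{carlson} with $C=M=MU_{(2)}$. Lemma \ref{pd} takes care of the odd primes. We have $h\le2\log_2n$, $m{+}1\le2n/3$ and $\sum_{i\le m,\ i\text{ odd}}1/i\le\log_2n$. Therefore
\[
\cat_{MU}(\SO(n))\le\rho+2\sum a_i\le\frac n2+\frac{32}3\,n(\log_2n)^2\le11\,n(\log_2n)^2 .\qedhere
\]
\end{proof}

The factor $h$ in this estimate comes from the Brian\c{c}on-Skoda theorem. For $G^k$ we remove it by passing to a blow-up on which Proposition \ref{nilp}(2) applies. The cost of descending from the blow-up does not depend on $k$.

\begin{lem}\label{blowup}
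There are $M$ and $C$ as in Proposition \ref{carlson}, and an integer $N_0$, with the following properties.
\begin{enumerate}
\item $e_i^{2K_i}$ maps to zero in $C^*(G)$ for every odd $i\le m$.
\item Let $f$ be a composite of $N_0$ maps $\tau$ of spectra over a finite complex, such that each $C\wedge\tau$ is null as a map of $M$-modules. Then $MU_{(2)}\wedge\Gamma(f)$ is zero on homotopy.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widehat M$ be the completion of $2$-local periodic complex cobordism at the ideal $(2,v_1,\dots,v_{h-1})$. It is an $E_\infty$ algebra over $MU_{(2)}$, and $\pi_0\widehat M$ is an $E_0$-algebra, compatibly with $k_*$. The ring $\pi_0\widehat M$ is the completion of a free module over each sufficiently large finitely generated polynomial subring of $\pi_*MU_{(2)}$. So it is flat over $\pi_*MU_{(2)}$, and it also maps onto the residue field $\F_2$. As at the end of Section \ref{nil}, it follows that $MU_{(2)}$-homology injects into $\widehat M$-homology.

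Let $M=\widehat M[y_w\mid w\in W]$ be the $E_\infty$ monoid ring on generators of degree $0$. By Drinfeld's description, after ordering the variables we can write $D=E_0[y_w]/(f_1,\dots,f_q)$, where $y_w\mapsto w$ and $f_j$ is monic in the $j$-th variable, with coefficients involving only the earlier variables. Put
\[
C_0=M/f_1\wedge_M\dots\wedge_MM/f_q .
\]
Each $M/f_j$ has a homotopy unital multiplication \cite[Ch.~V]{EKMM}, and hence so has $C_0$. As an $\widehat M$-module, $C_0$ is free and has $\widehat M$ as a retract.

For distinct $w,w'\in W$, let $M_{w,w'}$ be the monoid ring obtained from $M$ by adjoining $y_w/y_{w'}$. The submonoids $\{a\ge0,\ a{+}b\ge0\}$ and $\{b\ge0,\ a{+}b\ge0\}$ of $\Z^2$ have intersection $\mathbb N^2$ and union $\{a{+}b\ge0\}$. Therefore $M$ is the pullback of $M_{w,w'}$ and $M_{w',w}$ over a common algebra. In particular, $M$ lies in the thick tensor ideal generated by $M_{w,w'}\times M_{w',w}$.

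Let $C'$ be the smash product over $M$ of these algebras, one for each unordered pair. Then $M$ lies in the thick tensor ideal generated by $C'$. So for some $N_0$, any composite of $N_0$ maps that are null after smashing with $C'$ is null (see \cite[\S2]{Mathew}). This holds also over a space, since it says that the $N_0$-th smash power of the fibre of $M\to C'$ maps trivially to $M$.

Put $C=C_0\wedge_MC'$. In (2), we conclude that $C_0\wedge f$ is null. Hence $\widehat M\wedge f$ is null, and (2) follows from the injectivity proved above.

The ring $\pi_0C'/(f_1,\dots,f_q)$ is a finite product of $D$-algebras, in each of which any two elements of $W$ are comparable under divisibility. By Proposition \ref{nilp}(2), the image of $e_i^{2K_i}$ in $(C')^*(G)$ lies in the ideal $(f_1,\dots,f_q)$. This ideal maps to zero in $C^*(G)$, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
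Let $d=\dim G$, and put
\[
r=\rho+4\sum_{i\le m,\ i\text{ odd}}K_i .
\]
Form the spaces $Y_j$ over $G^k$ from $G_r(G)$, as in Section \ref{euler}. By Lemma \ref{blowup}(1), Proposition \ref{carlson} and Lemma \ref{transition}, every $C\wedge\tau_j$ is null. The Euler class $\varepsilon(Y_{N_0})$ factors through $\tau_{N_0-1}\circ\dots\circ\tau_0$. So it vanishes in $MU_{(2)}$-homology, by Lemma \ref{blowup}(2).

At an odd prime, Lemma \ref{pd} gives an $MU$-linear section for $G_r(G)$, hence for $Y_0=G_r(G)^k$, and hence for $Y_{N_0}$. Thus $\varepsilon(Y_{N_0})$ vanishes in $MU$-homology. By Lemma \ref{cover},
\[
\cat_{MU}(G^k)\le kr+N_0(d{+}1)\qquad\text{for every }k.
\]
Applying Proposition \ref{powers} to $G^k$, we obtain $k\gamma(G)=\gamma(G^k)\le kr+N_0(d{+}1)$. Therefore $\gamma(G)\le r$. Finally, by \eqref{cup},
\[
r=2c(n)-\rho+4\lceil m/2\rceil\le2c(n)+m+2\le2c(n)+n .\qedhere
\]
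\end{proof}

\section{Applications of Theorem \ref{main1}}\label{appl}

\begin{proof}[Proof of Corollary \ref{maincor}]
The rational cup-length of $G$ is $r$, which gives the lower bound. Since $\gamma(G\times G')\le\gamma(G)+\gamma(G')$, we may assume that $G$ is simple. The five exceptional groups affect only the constant.

For $\mathrm{SU}(r{+}1)$ and $\mathrm{Sp}(r)$, the integral loop homology is polynomial on $r$ even generators. The proof of Lemma \ref{pd} gives $\cat_{MU}\le r$, and so $\gamma=r$ by Proposition \ref{powers}.

Passing to a covering space does not increase the category. Hence $\gamma(\mathrm{Spin}(n))\le\gamma(\SO(n))\le2c(n)+n$, by Theorem \ref{main1}.
\end{proof}

For a connected Lie group $G$, the normalized higher topological complexity satisfies $\TC_s(G)=\cat(G^{s-1})$ \cite{BGRT}. So Theorem \ref{main1} also determines the order of its growth for the rotation groups.

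\begin{thm}
For every $n\ge3$,
\[
c(n)\le\lim_{s\to\infty}\frac{\TC_s(\SO(n))}{s}\le2c(n)+n .
\]
\end{thm}

\end{document}
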